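\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\alph*), ref=\alph*, wide, labelwidth=!}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\intr}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cP{\mathcal{P}}
\def\cD{\mathcal{D}}
\def\bt{\mathbf{t}}

\begin{document}

\title[Contraction principle for random walks: a short proof]{A short proof of the contraction principle \\ for trajectories of random walks}
\author{Claude}
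\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2019 V.\ Vysotsky derived from the ``metric'' large deviations principle (LDP) of Borovkov and Mogulskii a contraction principle for random walks in $\R^d$ with some exponential moment. It gives standard LDPs for functionals of the trajectories. We prove it directly, using from large deviations theory only the lower bound in the classical Cram\'er theorem. For the upper bound, we sort the trajectories into polynomially many cells and apply Jensen's inequality in each cell. We also correct a hypothesis in the abstract form of the principle, and give short proofs of the integral formula for the rate function and of the LDP for kernel-weighted sums.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Mogulskii~\cite{Mogulskii} from 1976, the scaled trajectories of a random walk in $\R^d$ satisfy a large deviations principle (LDP) in the uniform norm when the Laplace transform of a step is finite everywhere. Under the {\it Cram\'er moment assumption}, which asks for finiteness only near zero, a trajectory may make a macroscopic jump at a finite exponential cost, and compactness is lost. For this case Borovkov and Mogulskii~\cite{BM1, BM2, BM3} proved a weaker, {\it metric}, LDP with respect to Skorokhod-type distances.

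Vysotsky~\cite{V} showed how to recover standard LDPs. His {\it contraction principle for trajectories of random walks} \cite[Theorem~3.3]{V} concerns continuous mappings into complete metric spaces that are uniformly continuous on sets of paths of uniformly bounded variation. It says that the images of the trajectories satisfy the usual LDP with a tight rate function. The proof applies an abstract contraction principle to the theorem of Borovkov and Mogulskii. All the probabilistic work is done in the latter, which is assembled in \cite[Section~2.3]{V} from several theorems and lemmas of the series~\cite{BM1, BM2, BM3}. We know of no earlier proof that avoids it.

We prove Vysotsky's principle, with the same hypotheses and conclusion (Theorem~\ref{thm: main}), without using any result of \cite{BM1, BM2, BM3} or~\cite{V}. The upper bound, which is the difficult half, comes from two observations.

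First, the mean trajectory conditioned on {\it any} event of probability at least $e^{-\alpha n}$ has action at most $\alpha$. This is Jensen's inequality.

Second, the $n$-step trajectories of variation at most $R$ can be sorted into {\it polynomially many} cells of small uniform diameter. This is because their coordinates are differences of monotone sequences.

The cells of probability below $e^{-\alpha n}$ can thus all be discarded, and on every other cell the walk stays close to a path of action at most $\alpha$. No compactness, local upper bounds, or regularity properties of the rate function are needed for this. The probabilistic estimates involve only piecewise linear paths and the uniform norm, and the Skorokhod metric enters through one elementary lemma.

The abstract principle \cite[Theorem~3.1]{V} needs a correction. It is true for uniformly continuous mappings, but false under the weaker hypothesis stated there; see Remark~\ref{rem: abstract}. We prove a corrected version (Theorem~\ref{thm: abstract}), which suffices for random walks. We then reprove the two remaining theorems of~\cite{V}: the {\it integral representation} of the rate function (Theorem~\ref{thm: integral}), and the LDP for {\it kernel-weighted sums} (Theorem~\ref{thm: weighted}). These two proofs are independent of each other. They do without the weak-* topology, Steiner's inequality and the relaxation theorems used in~\cite{V}. As noted there, the LDP for weighted sums was first proved, in greater generality, by Najim~\cite{Najim}.

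\medskip

Our tools have well-known origins. Bounding the probability of an event through the law conditioned on it is an idea of Csisz\'ar~\cite{Csiszar}. The closest result for trajectories is the Chebyshev-type inequality for convex sets of Borovkov and Mogulskii~\cite{BMCheb}. Summing over polynomially many classes is the method of types \cite[Section~2.1]{DZ}, and splitting paths into monotone parts is familiar from work on compound Poisson processes (see the summary in \cite[Section~1.1]{Jeddi}). Our lower bound is the usual block argument, as in Bahadur and Zabell~\cite{BZ}, and we write both bounds in the form of Freidlin and Wentzell \cite[Section~3.3]{FW}. Estimates in the uniform norm go back to~\cite{Mogulskii}; see~\cite{BB} for recent local ones. What we contribute is the combination of these tools into a short proof.

\medskip

Section~\ref{sec: bounds} contains the definitions and all the probabilistic estimates. Section~\ref{sec: contraction} completes the proof of the main theorem. Sections~\ref{sec: integral} and~\ref{sec: weighted}, on which that proof does not depend, treat the rate function and the weighted sums.

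\section{Large deviations bounds for trajectories of random walks} \label{sec: bounds}

\subsection{Metric LDPs and the Freidlin--Wentzell bounds}

Let $(\xi_n)_{n \ge 1}$ be random elements of a metric space $(\cX, \ell)$, and fix a {\it speed} $a_n \to \infty$. For random walks we always take $a_n = n$. A {\it rate function} is a lower semi-continuous $\cI: \cX \to [0, \infty]$ with $\cI \not\equiv \infty$. It is {\it tight} if its sub-level sets $\{\cI \le \alpha\}$, $\alpha < \infty$, are compact. Write $B^\varepsilon$ for the open $\varepsilon$-neighbourhood of $B$. The {\it metric LDP}, introduced in~\cite{BM0} under the name ``extended'', requires that
\[
-\inf_{\intr B} \cI \le \liminf_{n \to \infty} \frac{1}{a_n} \log \P(\xi_n \in B) \le \limsup_{n \to \infty} \frac{1}{a_n} \log \P(\xi_n \in B) \le -\lim_{\varepsilon \to 0+} \inf_{B^\varepsilon} \cI
\]
for all Borel $B$, with $\inf \varnothing = \infty$. The {\it (standard) LDP} has $-\inf_{\cl B} \cI$ on the right.

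For an arbitrary function $\cI: \cX \to [0, \infty]$, consider the bounds
\begin{align}
\liminf_{n \to \infty} \frac{1}{a_n} \log \P\big(\ell(\xi_n, x) < \varepsilon\big) &\ge -\cI(x), && x \in \cX, \ \varepsilon > 0, \tag{L} \label{L} \\
\limsup_{n \to \infty} \frac{1}{a_n} \log \P\big(\ell(\xi_n, \{\cI \le \alpha\}) \ge \varepsilon\big) &\le -\alpha, && \alpha > 0, \ \varepsilon > 0. \tag{U} \label{U}
\end{align}
By the triangle inequality, they pass to every {\it exponentially equivalent} sequence $(\xi_n')$, that is, one with $a_n^{-1} \log \P(\ell(\xi_n, \xi_n') \ge \varepsilon) \to -\infty$ for all $\varepsilon > 0$.

Let $\cl \cI(x) := \lim_{\varepsilon \to 0+} \inf_{\{x\}^\varepsilon} \cI$ be the lower semi-continuous regularization of $\cI$. It has the same infimum as $\cI$ on every open set, and $\{\cl \cI \le \alpha\} \subset \cl \{\cI \le \alpha + 1\}$. Hence, if the sub-level sets of $\cI$ are totally bounded, so are those of $\cl \cI$; they are then compact if $\cX$ is complete.

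\begin{lemma} \label{lem: FW}
A metric LDP implies \eqref{L} and \eqref{U}. Conversely, \eqref{L} and \eqref{U} imply the metric LDP with the rate function $\cl \cI$, and the standard LDP if $\cl \cI$ is tight.
\end{lemma}

\begin{proof}
The two lower bounds are plainly equivalent. To get \eqref{U}, apply the metric upper bound to $B = \{x: \ell(x, \{\cI \le \alpha\}) \ge \varepsilon\}$, noting that $\cI > \alpha$ on $B^\varepsilon$. Conversely, if $0 < \alpha < \inf_{B^\varepsilon} \cI$, then $B$ is at distance at least $\varepsilon$ from $\{\cI \le \alpha\}$. So \eqref{U} gives the metric upper bound, and it also forces $\cI \not\equiv \infty$. Finally, if the set $\{\cl \cI \le \alpha\}$ is compact and meets every $B^\varepsilon$, then it meets $\cl B$. This proves the last claim.
\end{proof}

\subsection{Polygons and the Skorokhod metric}

Let $\cP$ be the vector space of {\it polygons}, that is, continuous functions $g: [0,1] \to \R^d$ with $g(0) = 0$ and finitely many linear pieces. For $h: [0,1] \to \R^d$ and a finite set $\bt \subset (0,1]$, let $h^\bt \in \cP$ be the polygon that agrees with $h$ on $\bt \cup \{1\}$ and has no break points outside $\bt$. Put $\Var(h) := \sup_\bt \int_0^1 |(h^\bt)'| \, dt$, and let $BV[0,1]$ be the set of c\`adl\`ag $h$ with $\Var(h) < \infty$. For polygons, $\Var(g) = \int_0^1 |g'| \, dt$.

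The {\it completed graph} of $h \in BV[0,1]$ is the union of the segments $\{t\} \times [h(t-), h(t)]$ over $t \in [0,1]$, where $h(0-) := 0$. It is an arc in $\R^{1+d}$ that starts at the origin. The Skorokhod metric $\rho$, denoted by $\rho_1'$ in~\cite{V}, is
\[
\rho(h_1, h_2) := \inf_{\gamma_1, \gamma_2} \|\gamma_1 - \gamma_2\|_\infty,
\]
where $\gamma_i$ runs over the continuous bijections from $[0,1]$ to the completed graph of $h_i$ with $\gamma_i(0) = 0$. We may allow the parametrizations to pause, because a continuous non-decreasing time change is a uniform limit of strictly increasing ones.

\begin{lemma} \label{lem: geometry}
The metric $\rho$ has the following properties.
\begin{enumerate}
\item \label{item: sup} $\rho(g_1, g_2) \le \|g_1 - g_2\|_\infty$ for $g_1, g_2 \in \cP$.
\item \label{item: dense} $\inf_\bt \rho(h, h^\bt) = 0$ for $h \in BV[0,1]$.
\item \label{item: bounded} The sets $\{h \in BV[0,1]: \Var(h) \le R\}$ are totally bounded.
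\end{enumerate}
\end{lemma}

\begin{proof}
\ref{item: sup}) Parametrize both graphs by time.

\ref{item: dense}) Since $h$ is c\`adl\`ag, there are $0 = t_0 < \dots < t_m = 1$ such that the graph of $h$ over each $[t_{j-1}, t_j)$ has diameter at most $\varepsilon$. Adding a point, we may assume that $h$ is continuous at $t_1$. Take $\bt = \{t_1, \dots, t_m\}$. The vertices of $h^\bt$ cut the completed graph of $h$ into pieces. Each piece consists of an arc of diameter at most $\varepsilon$ and one, possibly degenerate, vertical segment: the jump at $0$ for the first piece, and the jump at $t_j$ for the $j$th piece with $j \ge 2$. Match each piece with its chord as follows. Pause at the corresponding end of the chord while the small arc is traversed, and traverse the segment and the chord together at constant speeds. The two points stay within $\varepsilon$ of each other, so $\rho(h, h^\bt) \le \varepsilon$.

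\ref{item: bounded}) By \ref{item: dense}) and $\Var(h^\bt) \le \Var(h)$, it suffices to consider polygons. Their graphs have length at most $1 + R$, so their constant speed parametrizations are $(1+R)$-Lipschitz and start at the origin. Apply the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Bounds for the trajectories in the uniform norm} \label{sec: walks}

Let $X_1, X_2, \ldots$ be i.i.d.\ random vectors in $\R^d$. Put $S_k := X_1 + \dots + X_k$ and $V_k := |X_1| + \dots + |X_k|$, with $S_0 := 0$, and
\[
K(u) := \log \E e^{u \cdot X_1}, \qquad \cD := \{K < \infty\}, \qquad I(v) := \sup_{u \in \R^d} \big(u \cdot v - K(u)\big).
\]
{\it From now on we assume that $0 \in \intr \cD$.} The lower bound in Cram\'er's theorem \cite[Corollary~6.1.6]{DZ} says that
\begin{equation} \label{eq: Cramer}
\liminf_{m \to \infty} \frac1m \log \P\big(|S_m/m - v| < \eta\big) \ge -I(v), \qquad v \in \R^d, \ \eta > 0.
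\end{equation}
The {\it action} of a polygon and the functional of Borovkov and Mogulskii are
\[
I_C(g) := \int_0^1 I(g'(t)) \, dt, \quad g \in \cP; \qquad I_D(h) := \sup_\bt I_C(h^\bt), \quad h \in BV[0,1].
\]
Since $I$ is convex, $I_D = I_C$ on $\cP$.

Let $Z_n \in \cP$ be the polygon with the vertices $(k/n, S_k/n)$, $0 \le k \le n$, and let $\bar Z_n(t) := S_{[nt]}/n$. Both trajectories have variation $V_n/n$. Both are $\rho$-continuous functions of the steps, and hence random elements of $(BV[0,1], \rho)$. The matching in the proof of Lemma~\ref{lem: geometry}.\ref{item: dense}, with horizontal segments as the small arcs, gives
\begin{equation} \label{eq: steps}
\rho(Z_n, \bar Z_n) \le 1/n.
\end{equation}

Fix $\theta > 0$ such that $c := \log \E e^{\theta |X_1|} < \infty$, and put $R_\alpha := (\alpha + c)/\theta$. Since $K(u) \le c$ for $|u| \le \theta$, we have $I(v) \ge \theta |v| - c$. This and Markov's inequality for $e^{\theta V_n}$ give, respectively,
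\begin{equation} \label{eq: variation}
\{I_D \le \alpha\} \subset \{\Var \le R_\alpha\} \qquad \text{and} \qquad \P(V_n > n R_\alpha) \le e^{-\alpha n}.
\end{equation}

\begin{prop} \label{prop: uniform}
The sequence $(Z_n)_{n \ge 1}$ satisfies \eqref{L} and \eqref{U} in $(\cP, \|\cdot\|_\infty)$ with the function~$I_C$.
\end{prop}

\begin{proof}[{\bf Proof of the upper bound.}]
For an event $A$ of positive probability, let $g_A(t) := \E(Z_n(t) \mid A)$. This is a polygon with the slopes $v_k := \E(X_k \mid A)$. By independence and Jensen's inequality, for any $u_1, \dots, u_n \in \cD$,
\[
\exp\Big(\sum_{k=1}^n K(u_k)\Big) = \E \exp\Big(\sum_{k=1}^n u_k \cdot X_k\Big) \ge \P(A) \exp\Big(\sum_{k=1}^n u_k \cdot v_k\Big).
\]
Taking logarithms and optimizing over each $u_k$, we get
\begin{equation} \label{eq: mean path}
I_C(g_A) = \frac1n \sum_{k=1}^n I(v_k) \le -\frac1n \log \P(A).
\end{equation}

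Fix $\alpha, \varepsilon > 0$, and put $\delta := \varepsilon/(3\sqrt d)$ and $N := [2R_\alpha/\delta]$. The $d + 1$ sequences
\[
(V_k)_{k=1}^n, \quad \big(V_k + S_k^{(1)}\big)_{k=1}^n, \quad \dots, \quad \big(V_k + S_k^{(d)}\big)_{k=1}^n,
\]
where the superscripts denote coordinates, are non-decreasing. On the event $G := \{V_n \le nR_\alpha\}$ they lie in $[0, 2nR_\alpha]$. Divide all their terms by $n\delta$ and round down. A non-decreasing sequence of $n$ elements of $\{0, \dots, N\}$ is determined by how often it takes each of the values $1, \dots, N$. So the rounded sequences partition $G$ into at most $(n+1)^{(d+1)N}$ events, which we call {\it cells}.

On a cell $A$, each $S_k^{(i)}/n$ varies by at most $2\delta$, and so it is within $2\delta$ of its conditional mean. Hence, if $\P(A) \ge e^{-\alpha n}$, then $\|Z_n - g_A\|_\infty \le 2\sqrt d \, \delta < \varepsilon$ on $A$, while $I_C(g_A) \le \alpha$ by~\eqref{eq: mean path}. The event in \eqref{U} is therefore covered by $G^c$ and the cells of probability less than $e^{-\alpha n}$. By \eqref{eq: variation}, its probability is at most $\big(1 + (n+1)^{(d+1)N}\big) e^{-\alpha n}$.
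\end{proof}

\begin{proof}[{\bf Proof of the lower bound.}]
Let $g \in \cP$ satisfy $I_C(g) < \infty$, and let $0 < \eta < \varepsilon$. By~\eqref{eq: Cramer}, we can choose first $m$ and then $M$ so that, for each of the finitely many slopes $v$ of~$g$,
\begin{equation} \label{eq: block}
\P\big(|S_m/m - v| < \eta, \ V_m \le M\big) > e^{-m(I(v) + \eta)}.
\end{equation}
For integer $0 \le j < n/m$, let $w_j$ be the right derivative of $g$ at $jm/n$. Let $A_j$ be the event in \eqref{eq: block} for $v = w_j$ and the block of steps $X_{jm+1}, \dots, X_{jm+m}$. On $\bigcap_j A_j$ we have
\[
\Big| Z_n(t) - \frac mn \sum_{j < [nt/m]} w_j \Big| \le \eta + \frac Mn, \qquad t \in [0,1].
\]
These Riemann sums of the step function $g'$ tend to $g(t)$ uniformly in $t$. So $\|Z_n - g\|_\infty < \varepsilon$ on $\bigcap_j A_j$ for all large $n$. By independence of the blocks,
\[
\frac1n \log \P\Big(\bigcap_j A_j\Big) \ge -\frac mn \sum_j \big(I(w_j) + \eta\big) \longrightarrow -I_C(g) - \eta, \qquad n \to \infty.
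\]
It remains to let $\eta \to 0$.
\end{proof}

\section{The contraction principle} \label{sec: contraction}

We begin with the abstract statement. By Lemma~\ref{lem: FW}, it applies to any sequence that satisfies a metric LDP.

\begin{theorem} \label{thm: abstract}
Let $F: (\cX, \ell_1) \to (\cY, \ell_2)$ be a measurable mapping of metric spaces, and let $(\xi_n)_{n \ge 1}$ satisfy \eqref{L} and \eqref{U} in $\cX$ with a function $\cI$. Suppose that for every $\alpha > 0$ there is a set $C_\alpha \supset \{\cI \le \alpha\}$ with two properties. First, $\{\xi_n \notin C_\alpha\}$ are events and
\begin{equation} \label{eq: C}
\limsup_{n \to \infty} \frac{1}{a_n} \log \P(\xi_n \notin C_\alpha) \le -\alpha.
\end{equation}
Second, for every $\varepsilon > 0$ there is a $\delta > 0$ such that
\begin{equation} \label{eq: uc}
\cI(x) \le \alpha, \quad z \in C_\alpha, \quad \ell_1(x, z) < \delta \qquad \Longrightarrow \qquad \ell_2(F(x), F(z)) < \varepsilon.
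\end{equation}
Then $(F(\xi_n))_{n \ge 1}$ satisfies \eqref{L} and \eqref{U} with $\cJ(y) := \inf_{F^{-1}(y)} \cI$, and hence the metric LDP with the rate function $\cl \cJ$.

If $\cI$ has totally bounded sub-level sets, then so does $\cl \cJ$. If in addition $\cY$ is complete, then $\cl \cJ$ is tight and the standard LDP holds.
\end{theorem}

Our main result is the following, which is \cite[Theorem~3.3]{V}.

\begin{theorem} \label{thm: main}
Let $0 \in \intr \cD$. Let $F$ be a continuous mapping from $(BV[0,1], \rho)$ to a complete metric space $\cY$ whose restriction to each set $\{\Var \le R\}$ is uniformly continuous. Put $\cJ(y) := \inf\{I_D(h): F(h) = y\}$. Then $\cl \cJ$ is a tight rate function, and each of the sequences $(F(Z_n))_{n \ge 1}$ and $(F(\bar Z_n))_{n \ge 1}$ satisfies the standard LDP in $\cY$ with this rate function.
\end{theorem}

\begin{proof}[{\bf Proof of Theorem~\ref{thm: abstract}.}]
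Given $\alpha$ and $\varepsilon$, take $\delta$ from \eqref{eq: uc}. Since $F$ maps $\{\cI \le \alpha\}$ into $\{\cJ \le \alpha\}$,
\[
\P\big(\ell_2(F(\xi_n), \{\cJ \le \alpha\}) \ge \varepsilon\big) \le \P\big(\ell_1(\xi_n, \{\cI \le \alpha\}) \ge \delta\big) + \P(\xi_n \notin C_\alpha),
\]
which gives \eqref{U}. If $F(x) = y$ and $\cI(x) < \alpha$, then
\[
\P\big(\ell_2(F(\xi_n), y) < \varepsilon\big) \ge \P\big(\ell_1(\xi_n, x) < \delta\big) - \P(\xi_n \notin C_\alpha).
\]
The last term is negligible by \eqref{eq: C}, and optimizing over $x \in F^{-1}(y)$ gives \eqref{L}. Finally, $\{\cJ < \alpha\} \subset F(\{\cI \le \alpha\})$, and by \eqref{eq: uc} this image is totally bounded whenever $\{\cI \le \alpha\}$ is. The remaining claims follow from Lemma~\ref{lem: FW} and the paragraph preceding it.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm: main}.}]
We first deduce from Proposition~\ref{prop: uniform} that $(Z_n)$ satisfies \eqref{L} and \eqref{U} in $(BV[0,1], \rho)$ with the function $I_D$. The upper bound carries over because $I_D = I_C$ on $\cP$ and $\rho$ does not exceed the uniform distance there. For the lower bound at $h \in BV[0,1]$, use Lemma~\ref{lem: geometry}.\ref{item: dense} to choose $\bt$ with $\rho(h, h^\bt) < \varepsilon/2$. Then $\|Z_n - h^\bt\|_\infty < \varepsilon/2$ implies $\rho(Z_n, h) < \varepsilon$, and $I_C(h^\bt) \le I_D(h)$ by the definition of $I_D$. By \eqref{eq: steps}, both bounds also hold for $(\bar Z_n)$.

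Now apply Theorem~\ref{thm: abstract} with $C_\alpha := \{\Var \le R_\alpha\}$. By \eqref{eq: variation}, this set contains $\{I_D \le \alpha\}$ and satisfies \eqref{eq: C} for both sequences. Condition \eqref{eq: uc} holds by the assumption on $F$. The sub-level sets of $I_D$ are totally bounded by Lemma~\ref{lem: geometry}.\ref{item: bounded}.
\end{proof}

\begin{remark} \label{rem: abstract}
We compare Theorem~\ref{thm: abstract} with earlier statements.
\begin{enumerate}
\item With $C_\alpha = \cX$, it shows that every uniformly continuous mapping preserves metric LDPs, as asserted in~\cite{V}. A version for Lipschitz mappings appears in the appendix of Bazhba, Rhee and Zwart~\cite{BRZ}. For standard LDPs, requiring continuity only off sets of exponentially small probability is a known device; see e.g.\ \cite[Lemma~C.1]{AP}.

\item In \cite[Theorem~3.1 and Corollary~3.2]{V} it is only assumed that $F$ is measurable and continuous at the points where $\cI$ is finite, and that its {\it restrictions} to the sub-level sets of $\cI$ are uniformly continuous. This is not enough. Take the discrete, totally bounded space $\cX = \{1, \frac12, \frac13, \dots\} \subset \R$ and $a_n = n$. For $k \ge 1$, put
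\begin{gather*}
\cI(1) = 0, \qquad \cI(\tfrac{1}{2k}) = 1, \qquad \cI(\tfrac{1}{2k+1}) = \infty, \\
\P(\xi_n = 1) = 1 - 2e^{-n}, \qquad \P(\xi_n = \tfrac{1}{2k}) = 2^{-k} e^{-n}, \qquad \P(\xi_n = \tfrac{1}{2n+1}) = e^{-n}.
\end{gather*}
The metric LDP holds. Indeed, the lower bound is clear, and so is the upper bound when $1 \in B$. If $1 \notin B$, then $\P(\xi_n \in B) \le 2e^{-n}$. This suffices if $B$ is infinite or contains some $\frac{1}{2k}$, since then $\inf_{B^\varepsilon} \cI \le 1$ for all $\varepsilon$. For the remaining sets, $\P(\xi_n \in B) = 0$ for large $n$.

Let $F: \cX \to \{0, 1\}$ be the indicator of $\{\cI = \infty\}$. It is continuous and vanishes on all sub-level sets. Yet $\P(F(\xi_n) = 1) = e^{-n}$ while $\cl \cJ(1) = \infty$, so the conclusion fails.

The proof in~\cite{V} uses uniform continuity for pairs of points of which only one lies in a sub-level set. Assuming it for such pairs is exactly \eqref{eq: uc} with $C_\alpha = \cX$. The freedom to take a smaller $C_\alpha$ is what keeps the hypotheses of Theorem~\ref{thm: main} unchanged.
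\end{enumerate}
\end{remark}

\section{Integral representation of $I_D$} \label{sec: integral}

For $h \in BV[0,1]$, let $dh$ be the vector measure with $dh([0,t]) = h(t)$, and let $dh = h' \, dt + dh_s$ be its Lebesgue decomposition. Write $dh_s = e \, d\mu$, where $\mu$ is the total variation measure of $dh_s$ and $|e| = 1$. Let $\sigma^{h_s} := \mu \circ e^{-1}$, a measure on the unit sphere $\mathbb S^{d-1}$. Put
\[
I_\infty(v) := \sup_{u \in \cD} u \cdot v, \qquad \rho_*(g, h) := \int_0^1 |g - h| \, dt + |g(1) - h(1)|.
\]
The next result is \cite[Theorem~5.1]{V}. We prove the formula by treating $I_D$ as a sublinear function of a measure, in the manner of Goffman and Serrin~\cite{GS}.

\begin{theorem} \label{thm: integral}
Let $0 \in \intr \cD$. Then $I_D$ is tight on $(BV[0,1], \rho_*)$, and
\begin{equation} \label{eq: integral}
I_D(h) = \int_0^1 I(h'(t)) \, dt + \int_{\mathbb S^{d-1}} I_\infty \, d\sigma^{h_s}, \qquad h \in BV[0,1].
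\end{equation}
\end{theorem}

\begin{proof}
The function $\varphi(s, x) := \sup_{u \in \cD} (u \cdot x - sK(u))$ on $[0, \infty) \times \R^d$ is non-negative, convex, lower semi-continuous and positively homogeneous. It equals $sI(x/s)$ for $s > 0$ and $I_\infty(x)$ for $s = 0$. Let $p$ be the density of the $\R^{1+d}$-valued measure $(dt, dh)$ with respect to $\nu := dt + \mu$. Then $p = (1, h')$ Lebesgue-a.e.\ and $p = (0, e)$ $\mu$-a.e., so the right-hand side of \eqref{eq: integral} is $\int \varphi(p) \, d\nu$.

A finite set $\bt$ cuts $[0,1]$ into intervals $[0, t_1], (t_1, t_2], \dots, (t_{m-1}, 1]$. Let $p_\bt$ be the $\nu$-average of $p$ on each of them. By homogeneity and Jensen's inequality,
\[
I_C(h^\bt) = \int \varphi(p_\bt) \, d\nu \le \int \varphi(p) \, d\nu.
\]
If $\bt_1 \subset \bt_2 \subset \dots$ have dense union, then $p_{\bt_k} \to p$ $\nu$-a.e.\ by the martingale convergence theorem. Hence $I_C(h^{\bt_k}) \to \int \varphi(p) \, d\nu$ by Fatou's lemma. This proves \eqref{eq: integral}. It also shows that the supremum defining $I_D(h)$ can be restricted to the subsets $\bt$ of any dense set.

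Now let $I_D(h_k) \le \alpha$ for all $k$. By \eqref{eq: variation} and Helly's selection theorem, along a subsequence $h_k$ converges to some $h \in BV[0,1]$ at all points outside a countable set $T \subset [0,1)$. By bounded convergence, $\rho_*(h_k, h) \to 0$. For $\bt$ disjoint from $T$, lower semi-continuity of $I$ gives $I_C(h^\bt) \le \liminf_k I_C(h_k^\bt) \le \alpha$. Hence $I_D(h) \le \alpha$, and so $\{I_D \le \alpha\}$ is compact.
\end{proof}

\section{Application to kernel-weighted sums} \label{sec: weighted}

Write $x_\pm := \max(\pm x, 0)$, and denote the Legendre--Fenchel transform by $^*$. For a continuous function $f: [0,1] \to \R$ that is not identically zero, put
\[
W_n := \frac1n \sum_{k=1}^n f\Big(\frac kn\Big) X_k, \qquad E_f(\lambda) := \int_0^1 K(\lambda f(t)) \, dt, \qquad D_f := \frac{\cD}{\max f_+} \cap \frac{-\cD}{\max f_-},
\]
where a set divided by $0$ is read as $\R^d$. For $d = 1$ we have $\intr D_f = (-M_-, M_+)$, where $M_\pm := \min\big(\frac{I_\infty(1)}{\max f_\pm}, \frac{I_\infty(-1)}{\max f_\mp}\big) \in (0, \infty]$. In this case we define $K'$ at the ends of $\cD$, finite or not, by one-sided limits, and put $I(\pm\infty) := \infty$ and $0 \cdot \infty := 0$.

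For Lipschitz $f$, the following is \cite[Theorem~6.1]{V}.

\begin{theorem} \label{thm: weighted}
Let $0 \in \intr \cD$. Then $(W_n)_{n \ge 1}$ satisfies the LDP in $\R^d$ with the tight rate function $I_f := E_f^*$.

Suppose also that $X_1$ is not supported on an affine hyperplane. Then $\nabla E_f$ is injective on $\intr D_f$, and its inverse $\lambda(\cdot)$ satisfies
\begin{equation} \label{eq: explicit}
I_f(x) = \int_0^1 I\big(\nabla K(\lambda(x) f(t))\big) \, dt, \qquad x \in \nabla E_f(\intr D_f).
\end{equation}
For $d = 1$, write $E_f'(\intr D_f) = (b_-, b_+)$, and put $\lambda(x) := M_+$ for $x \ge b_+$ and $\lambda(x) := -M_-$ for $x \le b_-$. Then
\begin{equation} \label{eq: 1-D}
I_f(x) = M_+ (x - b_+)_+ + M_- (x - b_-)_- + \int_0^1 I\big(K'(\lambda(x) f(t))\big) \, dt, \qquad x \in \R.
\end{equation}
\end{theorem}

\begin{proof}
Consider the linear mapping $F(g) := \int_0^1 f g' \, dt$ on $(\cP, \|\cdot\|_\infty)$. For smooth $f$ it is Lipschitz, by integration by parts. Replacing $f$ by $f_1$ changes $F(g)$ by at most $\|f - f_1\|_\infty \Var(g)$. So for every continuous $f$, the mapping $F$ is uniformly continuous and bounded on each set $\{\Var \le R\}$. By Proposition~\ref{prop: uniform}, Theorem~\ref{thm: abstract} and \eqref{eq: variation}, the sequence $(F(Z_n))$ satisfies \eqref{L} and \eqref{U} with
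\[
\cJ(x) := \inf\{I_C(g): g \in \cP, \ F(g) = x\},
\]
and $\cJ$ has bounded sub-level sets. We have $|W_n - F(Z_n)| \le \omega(1/n) V_n/n$, where $\omega$ is the modulus of continuity of $f$, so the two sequences are exponentially equivalent by \eqref{eq: variation}. By Lemma~\ref{lem: FW}, $(W_n)$ satisfies the LDP with the tight rate function $\cl \cJ$.

The function $\cJ$ is convex because $I_C$ is convex and $F$ is linear. The function $K$ is convex and, by Fatou's lemma, lower semi-continuous. Hence $\cl \cJ = \cJ^{**}$ and $I^* = K$ by the biconjugation theorem \cite[Theorem~12.2]{Rockafellar}. Optimizing first over the slopes of $g$ and then over its break points, we get
\[
\cJ^*(\lambda) = \sup_{g \in \cP} \int_0^1 \big(f \lambda \cdot g' - I(g')\big) \, dt = \sup_\bt \int_0^1 K(\lambda f_\bt) \, dt,
\]
where $f_\bt$ is the average of $f$ on each of the intervals cut out by $\bt$. The last supremum is at most $E_f(\lambda)$ by Jensen's inequality. It is at least $E_f(\lambda)$ by Fatou's lemma, since $f_\bt \to f$ uniformly as the mesh tends to zero and $K(u) \ge u \cdot \E X_1$. Thus $\cl \cJ = E_f^*$.

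We turn to the explicit formulas, where the computation is essentially that of~\cite{V}. If $\lambda \in \intr D_f$, then $\lambda f([0,1])$ is a compact subset of $\intr \cD$, so we may differentiate $E_f$ under the integral sign. The Hessian of $K$ is the covariance matrix of an exponentially tilted law of $X_1$, and is therefore positive definite. The same then holds for $E_f$, so $\nabla E_f$ is injective on the convex set $\intr D_f$. For $x = \nabla E_f(\lambda) = \int_0^1 f \, \nabla K(\lambda f) \, dt$,
\[
I_f(x) = \lambda \cdot x - E_f(\lambda) = \int_0^1 \big(\lambda f \cdot \nabla K(\lambda f) - K(\lambda f)\big) \, dt = \int_0^1 I(\nabla K(\lambda f)) \, dt,
\]
because a concave function is maximal at a critical point. This is \eqref{eq: explicit}.

By symmetry, it remains to prove \eqref{eq: 1-D} for $x \ge b_+$, where $b_+ < \infty$. The convex function $E_f$ is infinite outside $[-M_-, M_+]$, by continuity of $f$. So the supremum of $\lambda x - E_f(\lambda)$ may be taken over $(-M_-, M_+)$, where this expression increases. Therefore
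\[
I_f(x) = \lim_{\lambda \uparrow M_+} \big(\lambda x - E_f(\lambda)\big) = M_+ (x - b_+) + I_f(b_+).
\]
The function $I_f$ is lower semi-continuous, and non-decreasing to the right of its zero $E_f'(0)$. Hence it is left-continuous at $b_+$, and \eqref{eq: explicit} gives
\[
I_f(b_+) = \lim_{\lambda \uparrow M_+} \int_0^1 I\big(K'(\lambda f(t))\big) \, dt.
\]
As $\lambda$ grows from $0$, the point $K'(\lambda f(t))$ moves monotonically away from $\E X_1$, where $I$ vanishes. So the integrand is non-decreasing in $\lambda$. Its limit is $I(K'(M_+ f(t)))$, since $I$ is lower semi-continuous on $[-\infty, \infty]$. Monotone convergence now yields \eqref{eq: 1-D}.
\end{proof}

\end{document}
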